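\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{main}{Theorem~\ref{t:main}}
\newtheorem*{cable}{Lemma~\ref{l:cable}}
\newtheorem*{third}{Theorem~\ref{t:third}}
\newtheorem*{plane}{Theorem~\ref{t:plane}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\iF}{\mathcal{F}}
\newcommand{\iK}{\mathcal{K}}
\newcommand{\iU}{\mathcal{U}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\dist}{dist}

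\begin{document}
\title{Complexity and measurability of the dimensional kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 54H05, 54F45; Secondary 03E15}
\keywords{Cantor manifold, dimensional kernel, projective hierarchy, connectedness}

\begin{abstract}
The dimensional kernel of an $n$-dimensional compactum is the union of the Cantor $n$-manifolds it contains. Aleksandrov asked how complicated this set can be. It is always $\bS^1_2$. In 1992 Jackson and Mauldin constructed a $\bS^1_2$-complete kernel in $\R^{n+2}$ and a $\bP^1_1$-complete kernel in $\R^{n+1}$.

We settle the remaining case of codimension one: for every $n\geq 2$ there is an $n$-dimensional continuum in $\R^{n+1}$ with $\bS^1_2$-complete kernel. In fact, every bounded, nowhere dense $\bP^1_2$ subset of a hyperplane is the set of points outside the kernel of such a continuum. We also show that the $n$-dimensional compact subsets of $\R^{n+1}$ that equal their kernels form a $\bP^1_3$-complete family.

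Lastly, we construct a Polish subspace of the plane whose connected closed subsets form a $\bP^1_2$-complete family.
\end{abstract}
\maketitle

\section{Introduction}

Cantor manifolds go back to Urysohn. They are the higher dimensional analogues of continua: a continuum is not separated by the empty set, while a Cantor manifold is not separated by any closed set of codimension at least two. Throughout, a \emph{compactum} is a compact metrizable space and $\dim$ is the topological dimension, with $\dim\emptyset=-1$.

\begin{definition}
Let $n\geq 1$. An $n$-dimensional compactum $M$ is a \emph{Cantor $n$-manifold} if it is not the union of two proper closed subsets $F_0,F_1$ with $\dim(F_0\cap F_1)\leq n-2$.
\end{definition}

By a theorem of Hurewicz, Menger and Tumarkin, every $n$-dimensional compactum contains a Cantor $n$-manifold. We refer to \cite[Chapter~1]{E} for dimension theory and to \cite{Ke} for descriptive set theory.

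\begin{definition}
The \emph{dimensional kernel} of an $n$-dimensional compactum $X$ is
\begin{equation*}
\Ker X=\bigcup\{M\subset X: M \text{ is a Cantor $n$-manifold}\}.
\end{equation*}
\end{definition}

Aleksandrov raised the problem of determining the descriptive complexity of $\Ker X$, see \cite{JM}. Counting quantifiers shows that it is a $\bS^1_2$ set. If $n=1$ or $X\subset\R^n$, then it is even $F_\sigma$, see Lemma~\ref{l:easy}. Jackson and Mauldin \cite{JM} proved the following.

\begin{theorem}[Jackson--Mauldin] Let $n\geq 2$. There is an $n$-dimensional continuum
\begin{enumerate}
\item in $\R^{n+1}$ whose kernel is $\bP^1_1$-complete, and one
\item in $\R^{n+2}$ whose kernel is $\bS^1_2$-complete.
\end{enumerate}
\end{theorem}

This leaves exactly one ambient dimension undecided. It includes the most concrete case, that of two-dimensional compacta in $\R^3$.

\begin{question}
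Let $n\geq 2$. How complicated can the kernel of an $n$-dimensional compact subset of $\R^{n+1}$ be? Is it always coanalytic?
\end{question}

In Section~\ref{s:main} we show that it can be as complicated as its definition permits. Moreover, the set of points outside the kernel can be prescribed. The case $m=n$ of the next theorem answers the question.

\begin{main}
Let $2\leq n\leq m$, let $Z\subset\R^m$ be a non-empty compact set with $\dim Z\leq n-1$, and let $R\subset Z$ be a $\bP^1_2$ set. Then there is an $n$-dimensional continuum $X\subset\R^{m+1}$ such that
\begin{equation*}
X\setminus \Ker X=R\times\{0\}.
\end{equation*}
\end{main}

The discovery that the kernel can encode well-foundedness is due to Jackson and Mauldin. We give a self-contained encoding in Section~\ref{s:trees}, since we need it to affect a single point only. To stay in codimension one, we then have to bring a Cantor set of disjoint $n$-dimensional sheets together at prescribed points without creating other intersections. This is done by the following lemma, in which $\R^n$ is identified with $\R^n\times\{0\}\subset\R^m$.

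\begin{cable}
Let $2\leq n\leq m$ and let $\pi\colon 2^\omega\to\R^m$ be continuous. There are injective maps $\psi_z\colon 2^\omega\times[-1,1]^{n-1}\to\R^m$ for $z\in[0,\infty)$ such that $\psi_z(p,w)$ is continuous in $(z,p,w)$, the range of $\psi_0$ lies in $[-1,1]^n$, and $\psi_z(p,w)\to\pi(p)$ uniformly as $z\to\infty$.
\end{cable}

The next three consequences are derived at the end of Section~\ref{s:main}. The first one answers Aleksandrov's problem in every Euclidean space.

\begin{corollary}\label{c:all}
Let $1\leq n\leq d$. If $n=1$ or $d=n$, then every $n$-dimensional compact subset of $\R^d$ has an $F_\sigma$ kernel. In all other cases $\R^d$ contains an $n$-dimensional continuum whose kernel is $\bS^1_2$-complete.
\end{corollary}

\begin{corollary}\label{c:character}
Let $n\geq 2$ and let $R$ be a separable metrizable space with $\dim R<n$. Then $R$ is homeomorphic to $X\setminus\Ker X$ for some $n$-dimensional compactum $X$ if and only if $R$ is homeomorphic to a $\bP^1_2$ subset of a Polish space.
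\end{corollary}

\begin{corollary}\label{c:meas}
The statement `the kernel of every two-dimensional compact subset of $\R^3$ is measurable for the Hausdorff measure $\mathcal{H}^2$' is independent of ZFC.
\end{corollary}

\begin{remark}
Pol \cite{P} showed that $X\setminus\Ker X$ can have the same dimension as $X$. Corollary~\ref{c:character} does not cover this case.
\end{remark}

Section~\ref{s:third} concerns the compacta that are unions of Cantor manifolds. Let $\iK(\R^d)$ be the Polish space of compact subsets of $\R^d$ with the Vietoris topology, and set
\begin{equation*}
\iU(n,d)=\{X\in\iK(\R^d): \dim X=n \text{ and } \Ker X=X\}.
\end{equation*}
This family turns out to lie on the third level of the projective hierarchy.

\begin{third}
If $2\leq n<d$, then $\iU(n,d)$ is $\bP^1_3$-complete. If $n=1$ or $d=n$, then $\iU(n,d)$ is $\bS^1_2$.
\end{third}

In Section~\ref{s:plane} we determine the least ambient dimension in a related problem, where separation by small sets is replaced by disconnectedness. For a Polish space $X$ let $\iF(X)$ be the set of its closed subsets with the Effros Borel structure, see \cite[Section~12.C]{Ke}. The connected members of $\iF(X)$ form a $\bP^1_2$ set. Debs and Saint Raymond \cite{DS1} showed that this bound can be attained by a subspace $X$ of a Euclidean space. To our knowledge no planar example has been found. For arcwise connectedness the plane is indeed exceptional: this property of compact sets is $\bP^1_2$-complete in $\R^3$ by a theorem of Ajtai and Becker \cite[Theorem~37.11]{Ke}, but it is strictly simpler in $\R^2$, see \cite{DS2}. Connectedness behaves differently.

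\begin{plane}
There is a $G_\delta$ set $X\subset\R^2$ such that $\{F\in\iF(X): F \text{ is connected}\}$ is $\bP^1_2$-complete with respect to Borel reductions.
\end{plane}

\section{Cantor manifolds and well-founded trees}\label{s:trees}

In this section we assign to each tree a continuum with a distinguished point, which lies in the kernel exactly when the tree is well-founded.

We use the following classical facts about separable metrizable spaces, see \cite[Chapter~1]{E}. An \emph{$n$-cell}, that is, a homeomorphic copy of $[0,1]^n$, is a Cantor $n$-manifold. A subset of $\R^n$ has dimension $n$ if and only if it has non-empty interior. A countable union of closed sets of dimension at most $n$ has dimension at most $n$ (the \emph{sum theorem}). Taking the product with a zero-dimensional space does not raise the dimension. The next two lemmas are also classical.

\begin{lemma}\label{l:basic} Let $X$ be an $n$-dimensional compactum.
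\begin{enumerate}[(i)]
\item\label{i:split} Let $F_0,F_1\subset X$ be closed sets with $\dim(F_0\cap F_1)\leq n-2$. Then each Cantor $n$-manifold $M\subset F_0\cup F_1$ is contained in exactly one of $F_0$ and $F_1$.
\item\label{i:chain} Let $\mathcal{M}$ be a non-empty family of Cantor $n$-manifolds in $X$. Assume that any two members are joined by a finite chain in $\mathcal{M}$ whose consecutive terms intersect in sets of dimension at least $n-1$. Then $\overline{\bigcup\mathcal{M}}$ is a Cantor $n$-manifold.
\end{enumerate}
\end{lemma}

\begin{proof}
For \eqref{i:split} apply the definition to $M\cap F_0$ and $M\cap F_1$. For \eqref{i:chain} write $\overline{\bigcup\mathcal{M}}=F_0\cup F_1$ with $F_0,F_1$ as in \eqref{i:split}. Each member of $\mathcal{M}$ lies in exactly one $F_i$, and consecutive terms of a chain lie in the same one. Hence one $F_i$ contains $\bigcup \mathcal{M}$, and also its closure.
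\end{proof}

\begin{lemma}\label{l:easy} Let $X$ be an $n$-dimensional compactum. If $n=1$, then $\Ker X$ is $F_\sigma$. If $X\subset\R^n$, then $\Ker X$ is a countable union of Cantor $n$-manifolds.
\end{lemma}

\begin{proof}
If $n=1$, then $\Ker X$ is the union of the non-degenerate subcontinua of $X$. By compactness, the union of those of diameter at least $1/k$ is closed for every $k$.

If $X\subset\R^n$, then each Cantor $n$-manifold in $X$ contains an $n$-cube with rational vertices. For a fixed cube in $X$, the closure of the union of all Cantor $n$-manifolds in $X$ containing it is a Cantor $n$-manifold by Lemma~\ref{l:basic}~\eqref{i:chain}.
\end{proof}

Fix $n\geq 2$. Let $\Tr\subset 2^{\omega^{<\omega}}$ be the compact space of trees on $\omega$, and let $\WF$ be the set of well-founded trees. The length of a finite sequence $s$ is denoted by $|s|$.

We define open intervals $J_s$ for $s\in\omega^{<\omega}$. Let $J_\emptyset=(1/3,2/3)$. Given $J_s=(a,b)$, choose $a<a_0<b_0<a_1<b_1<\dots$ converging to $b$ with $\sum_i(b_i-a_i)\leq(b-a)/2$, and set $J_{s^\frown i}=(a_i,b_i)$. The set $\bigcup_{|s|=k}J_s$ has measure at most $2^{-k}$, and by induction on $k$ its closure has only countably many further points. Therefore
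\begin{equation*}
N=\bigcap_{k=0}^\infty\overline{\bigcup_{|s|=k}J_s}
\end{equation*}
is a non-empty compact null set, so $\dim N=0$.

Let $Q=[-1,1]^{n-1}$ and $H=[0,\infty)\times Q$, and let $H^*=H\cup\{\infty\}$ be the one-point compactification of $H$. For $T\in\Tr$ and $z\geq 0$ define
\begin{equation*}
d_T(z)=\#\{s\in T: z-\lfloor z\rfloor\in J_s\}.
\end{equation*}
With the convention $2^{-\infty}=0$, let
\begin{equation*}
B_T=\left\{(z,w)\in H: w\in[0,2^{-d_T(z)}]^{n-1}\right\}.
\end{equation*}
Thus $B_T$ is a periodic tube, which is pinched to a point wherever $d_T$ is infinite. To cover the pinch points we use the pairwise disjoint $n$-cells
\begin{equation*}
E_j=\left\{(z,w)\in H: z-j\in[1/3,2/3],\ w_1\leq-\dist(z-j,N)\right\}\quad (j\in\omega).
\end{equation*}
As $E_j\cap B_T\subset(j+N)\times\{0\}\times[0,1]^{n-2}$, we have
\begin{equation}\label{e:touch}
\dim(E_j\cap B_T)\leq n-2.
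\end{equation}
Define
\begin{equation*}
Y_T=B_T\cup\bigcup_{j=0}^\infty E_j\cup\{\infty\}\subset H^*.
\end{equation*}

\begin{lemma}\label{l:sheet} The sets $Y_T$ have the following properties.
\begin{enumerate}[(i)]
\item\label{i:cont} The set $\{(T,\xi):\xi\in Y_T\}$ is closed in $\Tr\times H^*$, and $\{T:\xi\in Y_T\}$ is open for every $\xi\in H^*$.
\item\label{i:cell} Each $Y_T$ is an $n$-dimensional continuum containing $(0,0)$, and every point of $Y_T\setminus\{\infty\}$ lies in an $n$-cell contained in $Y_T$.
\item\label{i:wf} We have $\infty\in\Ker Y_T$ if and only if $T\in\WF$.
\end{enumerate}
\end{lemma}

\begin{proof}
The intervals $J_s$ of a given level $|s|=k$ are pairwise disjoint, and $T$ is closed under initial segments. Hence
\begin{equation}\label{e:level}
d_T(z)>k \iff z\in j+J_s \text{ for some } j\in\omega \text{ and } s\in T \text{ with } |s|=k.
\end{equation}

\eqref{i:cont} Condition \eqref{e:level} is open in $(T,z)$. Thus $2^{-d_T(z)}$ is upper semicontinuous in $(T,z)$, which gives the first claim. For fixed $z$ the condition is clopen in $T$. If $w\in[0,1]^{n-1}\setminus\{0\}$, then $(z,w)\in B_T$ is equivalent to $d_T(z)\leq k$ for an integer $k$ determined by $w$. For all other $w$, membership in $B_T$ does not depend on $T$. The second claim follows.

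\eqref{i:cell} The set $B_T$ contains the half-line $[0,\infty)\times\{0\}$. Its sections at fixed $z$ and the cells $E_j$ are connected and meet this half-line. Hence $Y_T$ is a continuum, and it is $n$-dimensional by the sum theorem.

Let $(z,w)\in B_T$. If $d_T(z)=\infty$, then $w=0$ and $z-\lfloor z\rfloor\in N$, so $(z,w)\in E_{\lfloor z\rfloor}$. Suppose that $d_T(z)=k<\infty$. The intervals $j+J_s$ with $|s|=k$ have pairwise disjoint closures. They form a locally finite family at $z$, because either $k=0$ or $z$ lies in an open interval $j+J_{s'}$ with $|s'|=k-1$. By \eqref{e:level} there is a non-degenerate compact interval $I\ni z$ on which $d_T\leq k$. Then $I\times[0,2^{-k}]^{n-1}$ is an $n$-cell in $B_T$ containing $(z,w)$.

\eqref{i:wf} Let $T\in\WF$. We claim that for every $s\in\omega^{<\omega}$, writing $J_s=(a,b)$ and $Q_s=[0,2^{-|s|-1}]^{n-1}$, there is a Cantor $n$-manifold $M_s$ with
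\begin{equation*}
\{a,b\}\times Q_s\subset M_s\subset B_T\cap([a,b]\times Q).
\end{equation*}
If $s\notin T$, then $d_T\leq|s|$ on $[a,b]$, so $M_s=[a,b]\times Q_s$ works. If $s\in T$, then by well-founded induction we may assume that all the sets $M_{s^\frown i}$ exist. Let $J_{s^\frown i}=(a_i,b_i)$. On $[a,a_0]$ and on each $[b_i,a_{i+1}]$ we have $d_T\leq|s|+1$. Therefore
\begin{equation*}
[a,a_0]\times Q_s,\quad M_{s^\frown 0},\quad [b_0,a_1]\times Q_s,\quad M_{s^\frown 1},\quad\dots
\end{equation*}
is a sequence of Cantor $n$-manifolds in $B_T$ whose consecutive terms share an $(n-1)$-cube. Let $M_s$ be the closure of their union. It is a Cantor $n$-manifold by Lemma~\ref{l:basic}~\eqref{i:chain}, and it contains $\{b\}\times Q_s$ since $b_i\to b$. This proves the claim.

The translates $M_\emptyset+(j,0)$ and the boxes $[j+2/3,j+4/3]\times[0,1]^{n-1}$, where $j\in\omega$, form another such chain in $B_T$. The closure of their union in $H^*$ is a Cantor $n$-manifold containing $\infty$.

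Conversely, suppose that $T$ has an infinite branch. The intervals $J_s$ along this branch have a common point $z_0\in N$, and $d_T(j+z_0)=\infty$ for all $j$. For a fixed $j$ consider the closed sets
\begin{align*}
F_0&=\{(z,w)\in B_T: z\leq j+z_0\}\cup\bigcup_{i\leq j}E_i,\\
F_1&=\{(z,w)\in B_T: z\geq j+z_0\}\cup\bigcup_{i>j}E_i\cup\{\infty\}.
\end{align*}
They cover $Y_T$, and $F_0\cap F_1\subset E_j\cap B_T$. By \eqref{e:touch} and Lemma~\ref{l:basic}~\eqref{i:split}, a Cantor $n$-manifold $M\subset Y_T$ containing $\infty$ lies in $F_1$. As $j$ is arbitrary, we would get $M=\{\infty\}$, which is impossible.
\end{proof}

\section{The dimensional kernel in codimension one}\label{s:main}

This section is devoted to Theorem~\ref{t:main} and its corollaries. We begin with two lemmas. Let $c(p)=\sum_{i=0}^\infty 2p(i)3^{-i-1}$ be the usual homeomorphism from $2^\omega$ onto the middle-third Cantor set $C$.

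\begin{lemma}\label{l:cable}
Let $2\leq n\leq m$ and let $\pi\colon 2^\omega\to\R^m$ be continuous. There are injective maps $\psi_z\colon 2^\omega\times[-1,1]^{n-1}\to\R^m$ for $z\in[0,\infty)$ such that $\psi_z(p,w)$ is continuous in $(z,p,w)$, the range of $\psi_0$ lies in $[-1,1]^n$, and $\psi_z(p,w)\to\pi(p)$ uniformly as $z\to\infty$.
\end{lemma}

\begin{proof}
For a family $v=(v_u)_{u\in 2^k}$ of points of $\R^m$ and for $\alpha,\beta>0$ define
\begin{equation*}
g[v,\alpha,\beta](u^\frown q,w)=v_u+(\alpha c(q),\beta w)\quad (u\in 2^k,\ q\in 2^\omega,\ w\in Q).
\end{equation*}
Call $(v,\alpha,\beta)$ \emph{admissible} if the boxes $v_u+[0,\alpha]\times[-\beta,\beta]^{n-1}$ are pairwise disjoint. In this case $g[v,\alpha,\beta]$ is injective. Decreasing $\alpha$ and $\beta$ preserves admissibility.

We recursively construct admissible triples $(v^k,r_k,r_k)$, with $v^k$ indexed by $2^k$ and $r_k\leq 3^{-k}$, and we put $\psi_k=g[v^k,r_k,r_k]$. Start with $v^0_\emptyset=0$ and $r_0=1$. Given $v^k$ and $r_k$, define
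\begin{equation*}
\tilde v_{u^\frown i}=v^k_u+(2ir_k/3,0,\dots,0)\quad(u\in 2^k,\ i\in\{0,1\}).
\end{equation*}
Then $(\tilde v,r_k/3,r_k)$ is admissible, and $\psi_k=g[\tilde v,r_k/3,r_k]$.

Choose the points $v^{k+1}_u$ for $u\in 2^{k+1}$ one after the other so that
\begin{equation}\label{e:close}
\left|v^{k+1}_u-\pi(u^\frown(0,0,\dots))\right|\leq 2^{-k},
\end{equation}
and so that $v^{k+1}_u-v^{k+1}_{u'}$ is not a scalar multiple of $\tilde v_u-\tilde v_{u'}$ whenever $u\neq u'$. At each step only finitely many lines have to be avoided, which is possible as $m\geq 2$. For every $\tau\in[0,1]$ the family $v(\tau)=(1-\tau)\tilde v+\tau v^{k+1}$ now consists of distinct points. By compactness their mutual distances are at least some $\delta>0$ independent of $\tau$. Let $r_{k+1}=\min\{r_k/3,\delta/(3n)\}$. Then $(v(\tau),r_{k+1},r_{k+1})$ is admissible for all $\tau$.

For $k\leq z\leq k+1/2$ let $\psi_z=g[\tilde v,\alpha,\beta]$, where $(\alpha,\beta)$ moves linearly from $(r_k/3,r_k)$ to $(r_{k+1},r_{k+1})$. For $k+1/2\leq z\leq k+1$ let
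\begin{equation*}
\psi_z=g[v(2z-2k-1),r_{k+1},r_{k+1}].
\end{equation*}
All these maps are injective, and $\psi_z(p,w)$ is jointly continuous.

Let $k\leq z\leq k+1$ and let $u$ be the initial segment of $p$ of length $k+1$. Then $\psi_z(p,w)$ is within distance $n3^{-k}$ of the segment joining $\tilde v_u$ and $v^{k+1}_u$. By \eqref{e:close}, the definition of $\tilde v$ and the uniform continuity of $\pi$, both endpoints tend to $\pi(p)$ uniformly in $p$ as $k\to\infty$. This gives the required convergence.
\end{proof}

The second lemma will prevent different sheets from combining into a Cantor manifold.

\begin{lemma}\label{l:cover}
Let $Z$ be a non-empty compactum with $\dim Z\leq n-1$. There are a closed set $P_0\subset 2^\omega$ and a continuous surjection $\rho\colon P_0\to Z$ such that the sets $Z_i^e=\{\rho(x): x\in P_0,\ x(i)=e\}$ satisfy
\begin{equation*}
\dim(Z_i^0\cap Z_i^1)\leq n-2 \text{ for all } i\in\omega.
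\end{equation*}
\end{lemma}

\begin{proof}
Let $\{U_i\}_{i\in\omega}$ be a base of $Z$ with $\dim\partial U_i\leq n-2$. Put $V_i^0=\overline{U_i}$ and $V_i^1=Z\setminus U_i$. The set
\begin{equation*}
\left\{(x,\zeta)\in 2^\omega\times Z:\zeta\in V_i^{x(i)} \text{ for all } i\right\}
\end{equation*}
is compact and projects onto $Z$. If $\zeta\neq\zeta'$, then $\zeta\notin V_i^1$ and $\zeta'\notin V_i^0$ for some $i$, so no $x$ is paired with both points. Hence the above set is the graph of a continuous surjection $\rho$ defined on a closed set $P_0$. Clearly $Z_i^0\cap Z_i^1\subset\partial U_i$.
\end{proof}

Now let $2\leq n\leq m$ and let $Z\subset\R^m$ be a non-empty compact set with $\dim Z\leq n-1$. Take $P_0$ and $\rho$ from Lemma~\ref{l:cover}, and define
\begin{equation*}
P=P_0\times 2^\omega \quad\text{and}\quad \pi(x,y)=\rho(x).
\end{equation*}
By Brouwer's theorem $P$ is homeomorphic to $2^\omega$, so Lemma~\ref{l:cable} provides maps $\psi_z\colon P\times Q\to\R^m$ for $\pi$. Define $\Phi\colon P\times H^*\to\R^{m+1}$ by
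\begin{equation*}
\Phi(p,(z,w))=\left(\psi_z(p,w),\frac{1}{1+z}\right)\quad\text{and}\quad\Phi(p,\infty)=(\pi(p),0).
\end{equation*}
Then $\Phi$ is continuous, it is injective on $P\times H$, and each $\Phi(p,\cdot)$ is an embedding of $H^*$. Consider the Cantor set $D=\psi_0(P\times\{0\})\subset[-1,1]^n$ and the $n$-cell
\begin{equation*}
W=\left\{(u,1+\dist(u,D)): u\in[-1,1]^n\right\}\subset\R^{m+1}.
\end{equation*}

\begin{lemma}\label{l:kernel}
Let $p\mapsto T_p$ be a continuous map from $P$ to $\Tr$. Put $S_p=\Phi(\{p\}\times Y_{T_p})$ and
\begin{equation}\label{e:X}
X=W\cup\bigcup_{p\in P}S_p.
\end{equation}
Then $X$ is an $n$-dimensional continuum, and
\begin{equation*}
X\setminus\Ker X=\left(Z\setminus\{\pi(p):T_p\in\WF\}\right)\times\{0\}.
\end{equation*}
\end{lemma}

\begin{proof}
For a closed set $P'\subset P$ let $S(P')=\bigcup_{p\in P'}S_p$. This set is compact by Lemma~\ref{l:sheet}~\eqref{i:cont}. By compactness again, every decreasing sequence of closed sets $P^k\subset P$ satisfies
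\begin{equation}\label{e:nested}
\bigcap_k S(P^k)=S\Big(\bigcap_k P^k\Big).
\end{equation}
Since $\Phi$ is injective on $P\times H$, disjoint closed sets $P',P''\subset P$ satisfy
\begin{equation}\label{e:disjoint}
S(P')\cap S(P'')=(\pi(P')\cap\pi(P''))\times\{0\}.
\end{equation}

Each $S_p$ is a continuum meeting $W$ at $\Phi(p,(0,0))$, so $X$ is a continuum. It is covered by $W$, $Z\times\{0\}$ and the $n$-dimensional compact sets $\Phi(P\times[0,j]\times Q)$ for $j\geq 1$. Hence $\dim X=n$ by the sum theorem. Note that $Z\times\{0\}\subset X$, as $\pi$ is onto $Z$.

By Lemma~\ref{l:sheet}~\eqref{i:cell} every point of $X\setminus(Z\times\{0\})$ lies in $\Ker X$. By Lemma~\ref{l:sheet}~\eqref{i:wf} so does $(\pi(p),0)$ whenever $T_p\in\WF$.

It remains to consider a Cantor $n$-manifold $M\subset X$ containing a point $(\zeta,0)$, and to find $p$ with $\pi(p)=\zeta$ and $T_p\in\WF$. We apply Lemma~\ref{l:basic}~\eqref{i:split} in three steps.

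First, $W\cap S(P)=D\times\{1\}$ is zero-dimensional and $(\zeta,0)\notin W$, so $M\subset S(P)$.

Second, split $P$ according to the value of $x(0)$, then split the relevant half according to $x(1)$, and so on. By \eqref{e:disjoint} and Lemma~\ref{l:cover}, at each step the two corresponding subsets of $S(P)$ intersect in a set of dimension at most $n-2$, so $M$ lies in one of them. Thus \eqref{e:nested} yields an $x\in P_0$ with $M\subset S(\{x\}\times 2^\omega)$.

Third, split $\{x\}\times 2^\omega$ according to $y(0),y(1),\dots$ in the same way. Now each intersection is the single point $(\rho(x),0)$, and $n\geq 2$. We obtain $M\subset S_p$ for some $p=(x,y)$.

The only point of $S_p$ with last coordinate $0$ is $\Phi(p,\infty)$. Hence $\zeta=\pi(p)$ and $\infty\in\Ker Y_{T_p}$, so $T_p\in\WF$ by Lemma~\ref{l:sheet}~\eqref{i:wf}.
\end{proof}

We will use the following normal form. If $A$ is a $\bS^1_2$ subset of a zero-dimensional Polish space $V$, then there is a continuous map $(v,y)\mapsto T_{v,y}$ from $V\times 2^\omega$ to $\Tr$ such that
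\begin{equation}\label{e:normal}
v\in A\iff T_{v,y}\in\WF \text{ for some } y\in 2^\omega.
\end{equation}
Indeed, $\omega^\omega$ embeds into $2^\omega$ as a $G_\delta$ set, so $A$ is the projection of a coanalytic subset of $V\times 2^\omega$, and $\WF$ is $\bP^1_1$-complete by \cite[Theorem~27.1]{Ke}.

\begin{theorem}\label{t:main}
Let $2\leq n\leq m$, let $Z\subset\R^m$ be a non-empty compact set with $\dim Z\leq n-1$, and let $R\subset Z$ be a $\bP^1_2$ set. Then there is an $n$-dimensional continuum $X\subset\R^{m+1}$ such that
\begin{equation*}
X\setminus \Ker X=R\times\{0\}.
\end{equation*}
\end{theorem}

\begin{proof}
Apply \eqref{e:normal} to $V=P_0$ and $A=\rho^{-1}(Z\setminus R)$. We obtain a continuous map $p\mapsto T_p$ on $P$ such that
\begin{equation*}
\{\pi(p):T_p\in\WF\}=\rho(A)=Z\setminus R.
\end{equation*}
By Lemma~\ref{l:kernel} the continuum \eqref{e:X} is as required.
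\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:all}]
The first statement follows from Lemma~\ref{l:easy}. If $2\leq n<d$, apply Theorem~\ref{t:main} with $m=n$ to a Cantor set $Z\subset\R^n$ and a $\bP^1_2$-complete set $R\subset Z$. The map $\zeta\mapsto(\zeta,0)$ reduces $Z\setminus R$ to $\Ker X$. The upper bound $\bS^1_2$ is recalled in Lemma~\ref{l:upper} below.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:character}]
The condition is necessary since $\Ker X$ is $\bS^1_2$. Conversely, by the compactification theorem and the Menger--N\"obeling embedding theorem \cite[Sections~1.7 and~1.11]{E}, the space $R$ embeds into a non-empty compact set $Z\subset\R^{2n-1}$ with $\dim Z\leq n-1$. By Lavrentiev's theorem \cite[Theorem~3.9]{Ke} its image is again $\bP^1_2$, so Theorem~\ref{t:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:meas}]
We use standard facts from \cite[Chapters~25 and~26]{J}. Under Martin's axiom and the negation of the continuum hypothesis, all $\bS^1_2$ sets are universally measurable, hence $\mathcal{H}^2$-measurable. If $V=L$, then $[0,1]$ has a $\bP^1_2$ subset that is not Lebesgue measurable. By the isomorphism theorem for measures \cite[Theorem~17.41]{Ke}, a Cantor set $Z\subset\R^2$ of positive area then has a non-measurable $\bP^1_2$ subset $R$. Theorem~\ref{t:main} with $m=n=2$ gives a kernel that is not $\mathcal{H}^2$-measurable.
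\end{proof}

\section{Complexity of the unions of Cantor manifolds}\label{s:third}

Here we deduce Theorem~\ref{t:third} from a parametrized form of the above construction. The upper bounds rest on the following routine computation, cf.~\cite{JM}.

\begin{lemma}\label{l:upper}
The Cantor $n$-manifolds form a coanalytic subset of $\iK(\R^d)$, and $\{(X,\eta):\dim X=n,\ \eta\in\Ker X\}$ is a $\bS^1_2$ subset of $\iK(\R^d)\times\R^d$.
\end{lemma}

\begin{proof}
A compact set has dimension at most $k$ if and only if it has finite open covers of arbitrarily small mesh and of multiplicity at most $k+1$. This is a $G_\delta$ condition. Union and intersection are Borel operations on $\iK(\R^d)$. Hence the existence of proper closed subsets $F_0,F_1$ of $M$ with $M=F_0\cup F_1$ and $\dim(F_0\cap F_1)\leq n-2$ is an analytic condition on $M$. This proves the first claim, and the second follows by projection.
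\end{proof}

\begin{theorem}\label{t:third}
If $2\leq n<d$, then $\iU(n,d)$ is $\bP^1_3$-complete. If $n=1$ or $d=n$, then $\iU(n,d)$ is $\bS^1_2$.
\end{theorem}

\begin{proof}
Lemma~\ref{l:upper} shows that $\iU(n,d)$ is $\bP^1_3$. For the completeness we may assume that $d=n+1$. Fix a Cantor set $Z\subset\R^n$, and let $P_0$, $\rho$, $P$, $\Phi$ and $W$ be as in Section~\ref{s:main} with $m=n$.

Let $B$ be a $\bP^1_3$ subset of a zero-dimensional Polish space $V$. There is a $\bS^1_2$ set $A\subset V\times Z$ such that
\begin{equation*}
a\in B\iff(a,\zeta)\in A \text{ for all } \zeta\in Z.
\end{equation*}
By \eqref{e:normal} there is a continuous map $(a,x,y)\mapsto T_{a,x,y}$ from $V\times P$ to $\Tr$ such that
\begin{equation*}
(a,\rho(x))\in A\iff T_{a,x,y}\in\WF \text{ for some } y\in 2^\omega.
\end{equation*}
Let $X_a$ be the continuum \eqref{e:X} built from the map $p\mapsto T_{a,p}$. By Lemma~\ref{l:kernel},
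\begin{equation*}
X_a\setminus\Ker X_a=\{(\zeta,0):\zeta\in Z,\ (a,\zeta)\notin A\}.
\end{equation*}
Thus $X_a\in\iU(n,n+1)$ if and only if $a\in B$.

We check that $a\mapsto X_a$ is continuous. All the sets $X_a$ lie in the compact set $W\cup\Phi(P\times H^*)$. By the first part of Lemma~\ref{l:sheet}~\eqref{i:cont} and the compactness of $P\times H^*$, the set $\{(a,\eta):\eta\in X_a\}$ is closed. So the map is upper semicontinuous. By the second part, each point of $X_a$ belongs to $X_{a'}$ for all $a'$ near $a$. So the map is also lower semicontinuous.

Now let $d=n$. By Lemma~\ref{l:easy}, $X\in\iU(n,n)$ if and only if there is a sequence of Cantor $n$-manifolds whose union is $X$. This is a $\bS^1_2$ condition by Lemma~\ref{l:upper}. For $n=1$, note that the pairs $(X,\eta)$ for which $\eta$ lies in a subcontinuum of $X$ of diameter at least $1/k$ form a closed set. Therefore $\iU(1,d)$ is even coanalytic.
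\end{proof}

\section{A completeness result in the plane}\label{s:plane}

Our last task is to prove the following theorem.

\begin{theorem}\label{t:plane}
There is a $G_\delta$ set $X\subset\R^2$ such that $\{F\in\iF(X): F \text{ is connected}\}$ is $\bP^1_2$-complete with respect to Borel reductions.
\end{theorem}

\begin{proof}
A set $F\in\iF(X)$ is disconnected if and only if it is covered by two disjoint open sets that both meet it. The covering condition is coanalytic, so the connected sets form a $\bP^1_2$ family for every Polish space $X$.

For $u\in 2^{<\omega}$ let $I_u$ be the convex hull of $\{c(u^\frown q):q\in 2^\omega\}$, and let $\Delta_u$ be its open middle third. Fix a $\bP^1_2$-complete set $B\subset 2^\omega$ and an analytic set $A\subset 2^\omega\times 2^\omega$ such that $a\in B$ if and only if $\{a\}\times 2^\omega\subset A$. Choose an embedding $\iota\colon 2^\omega\times 2^\omega\to C$ whose range contains no endpoint of any $I_u$. The compact sets $L_a=\iota(\{a\}\times 2^\omega)$ satisfy
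\begin{equation}\label{e:La}
a\in B\iff L_a\subset\iota(A).
\end{equation}
As $\iota(A)$ is analytic, it is the projection of a $G_\delta$ set $G\subset C\times[0,1]$ to the first coordinate.

We call the convex sets
\begin{equation*}
[-1,0)\times[-1,1],\qquad (1,2]\times[-1,1],\qquad \Delta_u\times\left(-2^{-|u|-1},1\right]\quad(u\in 2^{<\omega})
\end{equation*}
\emph{columns}, and denote their union by $O$. Consider the segments
\begin{equation*}
\sigma_u=I_u\times\left\{-3\cdot 2^{-|u|-2}\right\},
\end{equation*}
and let $\sigma_u^\circ$ be $\sigma_u$ without its endpoints. Each of the two components of $[-1,2]\setminus C$ adjacent to $I_u$ is $[-1,0)$, $(1,2]$, or some $\Delta_v$ with $|v|<|u|$. Hence the endpoints of $\sigma_u$ lie in the closures of the columns over these two components. Define
\begin{equation*}
X=O\cup G\cup\bigcup_{u\in 2^{<\omega}}\sigma_u.
\end{equation*}
The set $O$ is relatively open in $[-1,2]\times[-1,1]$, and $\bigcup_u\sigma_u$ is relatively closed in the open lower half-plane. Thus $X$ is $G_\delta$.

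The interior of the rectangle $I_u\times[-2^{-|u|},-2^{-|u|-1}]$ meets $X$ exactly in $\sigma_u^\circ$. Therefore
\begin{equation*}
F_a=X\setminus\bigcup\{\sigma_u^\circ: I_u\cap L_a\neq\emptyset\}
\end{equation*}
is closed in $X$. For an open set $U$, the set $\{a:F_a\cap U\neq\emptyset\}$ is either $2^\omega$ or a union of open sets of the form $\{a:I_u\cap L_a=\emptyset\}$. So $a\mapsto F_a$ is Borel. By \eqref{e:La} it suffices to show that $F_a$ is connected if and only if $L_a\subset\iota(A)$.

Suppose that $y\in L_a\setminus\iota(A)$. The line $\{y\}\times\R$ misses $O$, $G$ and the endpoints of the segments, and every $\sigma_u^\circ$ that it meets has been removed. Hence it misses $F_a$. As $F_a$ has points on both sides of this line, it is disconnected.

Now suppose that $L_a\subset\iota(A)$, and let $f\colon F_a\to\{0,1\}$ be continuous. Then $f$ is constant on each column. Put $g(x)=f(x,1)$ for $x\in[-1,2]\setminus C$. We claim that every $y\in C$ has a neighborhood $U$ such that $g$ is constant on $U\setminus C$.

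If $y\in L_a$, choose $h\in[0,1]$ with $(y,h)\in G\subset F_a$. Since $g(x)=f(x,h)$ for $x\notin C$, the claim follows from the continuity of $f$ at $(y,h)$.

If $y\notin L_a$, choose $u$ with $y\in I_u$ and $I_u\cap L_a=\emptyset$. For every $v$ extending $u$ we have $\sigma_v\subset F_a$, so $g$ takes the same value on the two components of $[-1,2]\setminus C$ adjacent to $I_v$. The components adjacent to $I_{v^\frown 0}$ are $\Delta_v$ and the left neighbor of $I_v$, and those adjacent to $I_{v^\frown 1}$ are $\Delta_v$ and the right neighbor of $I_v$. By induction on $|v|$, the value of $g$ on every $\Delta_v\subset I_u$ equals its value on the two neighbors of $I_u$. This proves the claim.

As $C$ is nowhere dense, $g$ extends to a locally constant function on $[-1,2]$, so it is constant. Thus $f$ is constant on $O$. Every point of $F_a$ lies in the closure of $O$ or on a segment $\sigma_u\subset F_a$ meeting this closure. Hence $f$ is constant, and $F_a$ is connected.
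\end{proof}

\begin{thebibliography}{9}

\bibitem{DS1} G.~Debs and J.~Saint Raymond, \emph{The descriptive complexity of connectedness in Polish spaces}, Fund. Math. \textbf{249} (2020), 261--286.

\bibitem{DS2} G.~Debs and J.~Saint Raymond, \emph{The descriptive complexity of the set of arc-connected compact subsets of the plane}, preprint.

\bibitem{E} R.~Engelking, \emph{Theory of Dimensions, Finite and Infinite}, Heldermann, Lemgo, 1995.

\bibitem{JM} S.~Jackson and R.~D.~Mauldin, \emph{Some complexity results in topology and analysis}, Fund. Math. \textbf{141} (1992), 75--83.

\bibitem{J} T.~Jech, \emph{Set Theory}, third millennium edition, Springer, Berlin, 2003.

\bibitem{Ke} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer, New York, 1995.

\bibitem{P} R.~Pol, \emph{An $n$-dimensional compactum which remains $n$-dimensional after removing all Cantor $n$-manifolds}, Fund. Math. \textbf{136} (1990), 127--131.

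\end{thebibliography}

\end{document}
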